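# Strange attractors at arbitrarily weak driving and absence of extensive chaos in weakly coupled superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the discrete drift model of a doped superlattice show low-dimensional chaos once a sinusoidal voltage exceeds about one percent of the dc bias. We treat the same equations rigorously, for a general velocity curve. For suitable doping and contact charge, long superlattices have horseshoes and strange attractors at arbitrarily small driving amplitudes. We also prove that chaos is never extensive below an explicit critical doping. For $N$ wells and any voltage waveform that keeps the fields in a fixed range, the Lyapunov dimension of monotone field profiles is $O(N^{4/5})$ and their entropy is $O(N^{2/5})$. No dimension bound independent of $N$ is possible, since there are orbits with at least a constant times $N^{1/2}$ positive Lyapunov exponents.

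## I. INTRODUCTION

Sequential resonant tunneling gives a weakly coupled superlattice (SL) a negative differential conductivity. The resulting field domains and current oscillations are described by a discrete drift model [1]. Chaos under ac driving was predicted from this model [2] and later observed [3].

Bulashenko, García, and Bonilla [4] explored the driven model numerically. They found chaos at amplitudes down to about 1% of the dc bias. They also found a Lyapunov dimension near 2.2 that did not increase with the number of wells, and inferred that the chaos is not extensive. Later simulations of more detailed models found driven strange attractors [5], undriven chaotic fronts [6], and two positive Lyapunov exponents in SLs with modified wells [7]. We know of no published proof of chaotic oscillations in these models, and of no dimension bound that is sublinear in the number of wells.

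Here we supply both for the equations of Ref. [4]. The drive that produces chaos is purely sinusoidal and can be arbitrarily weak. The dimension bound holds for every waveform.

Several ingredients come from earlier work. Takens–Bogdanov points of this model were located by numerical continuation in Ref. [8], and the recursion for stationary profiles is standard [9]. A band of nearly neutral modes is known in long Gunn diodes [10]. We use Melnikov's method [11], the theorem of Mora and Viana [12], and the trace method for volume contraction [13]. The new steps are a formula for the characteristic function that is uniform in $N$, and a metric that detects the smoothing of disturbances as they pass from well to well.

Section II states the model and the results. Section III analyzes stationary states, Sec. IV constructs the chaotic solutions, and Sec. V bounds the Lyapunov exponents. Section VI discusses the scope of the results. The Appendix derives the formula for the characteristic function.

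## II. THE MODEL AND THE RESULTS

In the dimensionless units of Ref. [4], the fields $E_1,\dots,E_N$ and the total current $J$ satisfy

$$
\dot E_i=J-v(E_i)(E_i-E_{i-1}+\nu),\qquad E_0=E_1-\nu\delta,\qquad \frac1N\sum_{i=1}^N E_i=V(t). \tag{1}
$$

Here $\nu$ is the doping and $\delta>0$ is the relative excess charge in the first well. Sinusoidal driving means $V=\mathcal V+a\sin\omega t$.

We assume that $v$ is smooth and positive on $(0,\infty)$, and that $g=-v'/v$ attains a positive global maximum at a field $E_c$ with $g''(E_c)<0$. Define

$$
\nu_c=1/g(E_c),\qquad \mu(E)=v(E)+\nu v'(E).
$$

Then $\mu>0$ everywhere if $\nu<\nu_c$.

Let $n=N-1$, $v_i=v(E_i)$ and $d_i=E_{i+1}-E_i$, so that $d_0=\nu\delta$. Subtracting consecutive equations gives

$$
\dot d_i=v_id_{i-1}-M_id_i,\qquad 1\le i\le n, \tag{2}
$$

$$
M_i=M(E_i,E_{i+1}),\qquad M(E,E')=v(E')+\nu\,\frac{v(E')-v(E)}{E'-E},
$$

$$
E_i=V+\sum_{1\le j<i}d_j-\sum_{j=1}^n(1-j/N)\,d_j. \tag{3}
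$$

The function $M$ is smooth and $M(E,E)=\mu(E)$. We call a profile *monotone* if all $d_i\ge0$. The uniform initial profile of Ref. [4] is an example. By (2), a monotone profile has all $d_i>0$ at later times.

A *strange attractor* of the period map will mean a compact invariant set whose basin has interior and which contains a dense orbit with a positive Lyapunov exponent.

**Theorem 1.** *There is $\nu_1<\nu_c$ such that, for every $\nu\in(\nu_1,\nu_c)$ and all large $N$, there are $\delta_N>0$ and $\mathcal V_N$ with the following properties. Let $a_0>0$ be arbitrary.*

*(a) For $\delta=\delta_N$, some sinusoidal drive with $a<a_0$ gives the period map a transverse homoclinic orbit, and hence a horseshoe.*

*(b) There are $(\delta,\mathcal V)$ within $a_0$ of $(\delta_N,\mathcal V_N)$ and a frequency $\omega$ for which the period map has a strange attractor for a set of $a\in(0,a_0)$ of positive measure.*

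*These invariant sets consist of monotone profiles.*

Let $\Lambda_k$ be the upper exponential growth rate of $k$-dimensional volumes along a solution. For a typical orbit of an ergodic measure, it is the sum of the $k$ largest Lyapunov exponents.

**Theorem 2.** *Let $\nu<\nu_c$ and let $I\subset(0,\infty)$ be a compact interval. There are $C,c>0$, depending only on $v,\nu,I$, such that for all $N$, all $0<\delta\le1$ and every waveform $V(t)$, each monotone solution whose fields stay in $I$ satisfies*

$$
\Lambda_k\le CN^{2/5}-c\,kN^{-2/5},\qquad 1\le k\le n. \tag{4}
$$

*For constant or periodic $V$, every ergodic measure carried by such solutions has Lyapunov dimension $O(N^{4/5})$ and entropy per unit time $O(N^{2/5})$.*

The restriction to $I$ is mild. Suppose that $I=[E_-,E_+]$, that $v(E_-)<v<v(E_+)$ in its interior, and that $V$ stays in a compact part of the interior. Then the mean of the $v_i$ stays away from $v(E_\pm)$, and $J=\dot V+\nu N^{-1}\sum v_i+O(1/N)$. If $\delta$, $|\dot V|$ and $1/N$ are small, we get $\dot E_1>0$ at $E_1=E_-$ and $\dot E_N<0$ at $E_N=E_+$. The fields therefore cannot leave $I$.

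**Theorem 3.** *For $\nu\in(\nu_1,\nu_c)$ and all large $N$, there are $\delta$ and $\mathcal V$ for which a monotone stationary state has at least $c\sqrt N$ eigenvalues with positive real part. Its fields lie in an interval independent of $N$. Under weak sinusoidal driving of almost any frequency, it becomes a periodic orbit with at least $c\sqrt N$ positive exponents.*

## III. STATIONARY STATES UNDER DC BIAS

### A. Field profile

Write the current as $J=\nu v(F)$, with $F$ near $E_c$. The stationary equations are

$$
E_{i-1}=f(E_i),\qquad f(E)=E+\nu-J/v(E).
$$

The map $f$ fixes $F$, with multiplier $q=1-\nu g(F)>0$ when $\nu<\nu_c$. At $\nu=\nu_c$ and $E=F=E_c$ one has $f'=0$ and $f''=-1/\nu_c$. Hence, for $F=E_c$ and $\nu$ slightly below $\nu_c$, the map has a nondegenerate maximum at a point $E_*>E_c$. It is concave on $[E_c,E_*]$, and $E_*-E_c=O(q)$.

Fix such a $\nu$. For $(F,x)$ near $(E_c,E_*)$, set $E_N=x$ and iterate $f$. This gives $E_N>\dots>E_0>F$, and $\theta_j=E_j-F$ is comparable to $q^{N-j}$. Defining

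$$
\delta=(E_1-E_0)/\nu,\qquad \mathcal V=N^{-1}\sum_{i=1}^NE_i,
$$

we obtain a two-parameter family of monotone stationary states. In this section $\mu$ stands for $\mu(F)=qv(F)$, and constants are independent of $N$.

### B. Characteristic function

Put $p_i=v_if'(E_i)$ and $g_i=g(E_i)$. For $i<N$, the $p_i$ are bounded below by a positive constant. Perturb the fields, the current and the bias by $e_ie^{st}$, $\hat Je^{st}$ and $ue^{st}$. Then

$$
(s+p_i)e_i=\hat J+v_ie_{i-1},\qquad e_0=e_1.
$$

Eliminating $\hat J=(s-Jg_1)e_1$ and writing $e_i=(1+W_i)e_1$ gives

$$
(s+p_i)W_i=v_iW_{i-1}+J(g_i-g_1),\qquad W_1=0. \tag{5}
$$

The bias condition becomes

$$
e_1=\frac{N(s+p_N)}{\Delta(s)}\,u,\qquad \Delta(s)=(s+p_N)\Big(N+\sum_{i=1}^NW_i\Big). \tag{6}
$$

In the variables $e_i-e_1$, the Jacobian is a triangular matrix plus a matrix of rank one. Its characteristic polynomial is $N^{-1}\Delta(s)\prod_{i=2}^{N-1}(s+p_i)$. The eigenvalues with $\operatorname{Re}s\ge0$ are therefore the zeros of $\Delta$ there.

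**Lemma 1.** *Fix $C_0$. For $\operatorname{Re}s\ge-C_0/N$ and large $N$,*

$$
\Delta=(s+p_N)\Big(N+\sum_{i<N}W_i\Big)+\beta\,\frac{1-\Pi(s)}{s}+G_N(s),\qquad \Pi=\prod_{l=2}^{N-1}\frac{p_l}{s+p_l}. \tag{7}
$$

*Here $\beta$ is $g'(F)$ times a smooth positive function of $(F,x)$ independent of $N$. Moreover, $G_N=O(1)$, $(1-\Pi)/s=O(N)$, and*

$$
\sum_{i<N}|W_i|\le C\big[1+|g'(F)|\min(N,|s|^{-1})\big].
$$

*For small $s$,*

$$
\log\Pi=-\frac{Ns}{\mu}+\frac{Ns^2}{2\mu^2}+O(|s|+N|s|^3). \tag{8}
$$

*If $s$ and $(F-E_c,\,x-E_*)$ are $O(1/N)$, then $G_N$ tends to a constant $G$. In that regime, the first derivatives in $F,x$ of $G_N$ and $\Pi$ are $O(1)$, and those of $\sum_{i<N}W_i$ are $O(N)$. Finally, $G=O(q^2)$ as $\nu\uparrow\nu_c$.*

The proof is in the Appendix.

### C. A double zero eigenvalue

At $(E_c,E_*)$ we have $p_N=\beta=0$ and $\partial_x\beta=0$, while $\partial_xp_N$ and $\partial_F\beta$ are nonzero. Thus $P=Np_N$ and $b=N\beta$ can replace $F$ and $x$ as parameters. For bounded $P,b$, Lemma 1 gives

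$$
\Delta(\sigma/N)\longrightarrow \sigma+P+G+b\,\frac{1-e^{-\sigma/\mu}}{\sigma}, \tag{9}
$$

now with $\mu=\mu(E_c)$. The convergence is locally uniform in $\sigma$ and holds with first derivatives in $P,b$.

The limit has a double zero at $\sigma=0$ when

$$
b=2\mu^2,\qquad P=-G-2\mu. \tag{10}
$$

Its value and slope at zero have a nonsingular Jacobian with respect to $(P,b)$. By the implicit function theorem, $\Delta$ itself has a double zero at nearby parameters for all large $N$. These parameters define $\delta_N$ and $\mathcal V_N$. We need three properties of this point.

*(i) All other eigenvalues are stable.* For $\operatorname{Re}s\ge0$, Lemma 1 gives $\Delta=(s+p_N)(N+O(1))+O(1)$. Every zero in that half-plane is thus $O(1/N)$. At the values (10), with $\tau=\sigma/\mu$, the limit (9) equals

$$
\mu\tau^2\int_0^1(1-t)^2e^{-\tau t}\,dt.
$$

Let $\tau=\tau_1+i\tau_2$ with $\tau_1\ge0$. The function $h(t)=(1-t)^2e^{-\tau_1t}$ is strictly convex, and $h(1)=h'(1)=0$. For $\tau_2\neq0$, the real part of the integral is

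$$
\tau_2^{-2}\int_0^1h''(t)\,(1-\cos\tau_2t)\,dt>0,
$$

and it is also positive for $\tau_2=0$. By Hurwitz's theorem, the double zero is the only zero of $\Delta$ with $\operatorname{Re}s\ge0$.

*(ii) The bias couples to the critical modes.* Since $G=O(q^2)$ and $\mu=qv(E_c)$, we can choose $\nu_1$ so that $G+2\mu\ne0$ on $(\nu_1,\nu_c)$. Then $p_N\ne0$, and the response (6) has a double pole at $s=0$. The zero eigenvalue therefore forms a Jordan block. Let $\phi$ and $\psi$ be its right and left null vectors, and let $\mathcal F$ be the vector field (2). The coefficient of $s^{-2}$ in the resolvent is proportional to $\phi\psi$, so

$$
B=\psi\,\partial_V\mathcal F\ne0.
$$

*(iii) The quadratic coefficient does not vanish.* Normalize $\phi$ by $e_1=1$. From $\Delta(0)=0$ we get $e_N=-N+O(1)$, while $\hat J=O(1)$. The vector $\phi$ is tangent to the stationary family, with $\delta$ and $\mathcal V$ constant to first order. Along it, $F$ changes at rate $O(1)$ and $x$ at rate $-N+O(1)$. Hence $P$ changes at rate

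$$
-N^2v(E_*)f''(E_*)\,(1+o(1)),
$$

and $b$ at rate $O(N)$. By (9), $\Delta(0)$ has a nonzero derivative along $\phi$, and so does the determinant of the Jacobian. By Jacobi's formula, the latter derivative is a multiple of

$$
A=\tfrac12\,\psi\,D^2\mathcal F(\phi,\phi).
$$

Thus $A\neq0$.

### D. Number of unstable modes

To prove Theorem 3, fix $F$ slightly below $E_c$, so that $\beta>0$, and choose $x$ with $p_N=0$. Put

$$
s=i\Omega_m+\sigma/N,\qquad \Omega_m=2\pi\mu m/N,\qquad y=N\Omega_m^2,
$$

where $m$ is an integer. For bounded $\sigma$, and $y$ in a compact subset of $(0,\beta)$, Eqs. (7) and (8) give uniformly

$$
s\Delta(s)=\beta-y-\beta e^{-\sigma/\mu-y/(2\mu^2)}+o(1).
$$

The limit has a simple zero at

$$
\sigma=-\mu\log(1-y/\beta)-y/(2\mu).
$$

This is positive for $y$ in a fixed interval $[y_1,y_2]$ just below $\beta$. By Rouché's theorem, each $m$ with $N\Omega_m^2\in[y_1,y_2]$ gives a distinct unstable eigenvalue. There are at least $c\sqrt N$ such integers.

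Also $\Delta(0)=\beta N/\mu+O(1)\ne0$. For all but countably many $\omega$, no eigenvalue lies in $i\omega\mathbb Z$. The state then continues to a periodic orbit for small $a$, and its unstable multipliers persist. ∎

## IV. CHAOTIC DYNAMICS UNDER DC AND AC BIAS

We now prove Theorem 1. Fix $N$ and work near the point found in Sec. III C. Write $V=\mathcal V+u$, adjoin the oscillator $\dot u=\omega\tilde u$, $\dot{\tilde u}=-\omega u$, and regard $\omega,P,b$ as constant variables.

For any prescribed $r$, this autonomous system has a $C^r$ center manifold at $u=\tilde u=\omega=0$. By (i), nearby orbits converge exponentially to orbits on it. For each small amplitude and each phase, it gives an attracting two-dimensional disk that is locally invariant under the period map.

Near the double zero, $\Delta$ is a monic quadratic polynomial times a nonvanishing factor. The nonsingular Jacobian found after (10) lets us prescribe both coefficients of that polynomial. Choose the stationary state whose critical eigenvalues solve

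$$
s^2+\kappa\eta s-\eta^2=0,
$$

with $\eta>0$ small. Its parameters lie within $O(\eta)$ of $(\delta_N,\mathcal V_N)$.

As coordinates on the center manifold, take the spectral projection centered at this state, with the linear part in companion form. Then

$$
\dot y_1=y_2+O(|y|^2+a),\qquad
\dot y_2=\eta^2y_1-\kappa\eta y_2+Ay_1^2+Bu+\cdots.
$$

The omitted terms are $O\big(|y_1y_2|+y_2^2+|y|^3+\eta|y|^2+a(\eta+|y|+a)\big)$. Set

$$
y_1=-\eta^2y/A,\qquad \omega=\eta,\qquad a=\eta^4\alpha/|AB|,
$$

scale $y_2$ by $\eta^3$, and use $\eta t$ as time. This is possible by (ii) and (iii). Up to a shift of phase, the system becomes an $O(\eta)$ perturbation of

$$
\ddot y+\kappa\dot y-y+y^2=\alpha\sin t. \tag{11}
$$

The estimate holds on bounded sets, with any prescribed number of derivatives in the variables and in $\alpha$.

For $\kappa=\alpha=0$, Eq. (11) has the homoclinic orbit $y_0=\frac32\operatorname{sech}^2(t/2)$. The Melnikov function is

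$$
\int_{-\infty}^{\infty}\dot y_0\,[\alpha\sin(t+t_0)-\kappa\dot y_0]\,dt
=-\frac65\,\kappa-\frac{6\pi}{\sinh\pi}\,\alpha\cos t_0. \tag{12}
$$

Up to normalization, it gives the splitting of the invariant manifolds with a smooth error $O(\kappa^2+\alpha^2)$ [11].

**Horseshoes.** Since $B\ne0$, the stationary states with $\delta=\delta_N$ form a smooth curve tangent to $\phi$. By (iii), the product of the critical eigenvalues crosses zero with nonzero speed along this curve. On the side where the product is $-\eta^2$, their sum is $O(\eta^2)$, so $\kappa=O(\eta)$.

For fixed small $\alpha$ and $\kappa=0$, the zeros of (12) are simple. They give transverse homoclinic orbits, which persist for small $\eta$. These are transverse in the full phase space, because all remaining directions are stable. Since $a=O(\eta^4)$, part (a) follows.

**Strange attractors.** We use the theorem of Mora and Viana [12] in the following form. Consider a sufficiently smooth one-parameter family of surface diffeomorphisms. Let a saddle have positive multipliers with product less than one and with an irrational ratio of logarithms. Suppose that it has a quadratic homoclinic tangency that unfolds with nonzero speed. Then strange attractors exist for a set of parameters of positive measure in every neighborhood of the tangency. (The irrationality supplies the smooth linearization assumed in Ref. [12]. The renormalization to Hénon-like families used there needs only finitely many derivatives.)

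Take $\kappa\in[\kappa_0,2\kappa_0]$, with $\kappa_0>0$ small. The function (12) has a double zero at

$$
t_0=\pi,\qquad \alpha=\frac{\kappa\sinh\pi}{5\pi}.
$$

Its second derivative in $t_0$ and its derivative in $\alpha$ are nonzero there. Divide the splitting by $\kappa$ and apply the implicit function theorem. This gives a curve of quadratic tangencies of (11), each unfolded by $\alpha$ with nonzero speed. The curve persists for small $\eta$.

Along it, the product of the saddle multipliers is $e^{-2\pi\kappa}+O(\eta)<1$. The ratio of their logarithms is $-1-\kappa+O(\kappa^2+\eta)$. This ratio is continuous and nonconstant, so it is irrational for some $\kappa$. The cited theorem then gives strange attractors in the disk for a positive-measure set of $\alpha$. They attract in the full space by (i), which proves part (b).

For small $\eta$, all these orbits lie close to a stationary state with every $d_i>0$, so they are monotone. ∎

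## V. LYAPUNOV EXPONENTS OF LONG SUPERLATTICES

We turn to Theorem 2. Constants now depend only on $v,\nu,I$. Let $v_-\le v\le v_+$ and $\mu\ge\mu_0>0$ on $I$. Monotonicity gives the basic bound $\sum_{i=0}^nd_i\le C$. Smoothness gives

$$
|v_i-v_{i-1}|\le Cd_{i-1},\qquad |M_i-M_{i-1}|\le C(d_{i-1}+d_i),\qquad \mu_0-Cd_i\le M_i\le C.
$$

After shifting the origin of time, all $d_i$ are positive. By (2) and $d_0>0$, they stay bounded below by a positive number, which may depend on the solution. Unless marked otherwise, sums run over $1\le i\le n$.

### A. Regularity of the charge profile

Put $R_i=d_{i-1}/d_i$ and $R_0=0$, and define

$$
X=\sum d_{i-1}R_i^2,\qquad Y=\sum(R_i-R_{i-1})^2,\qquad Z=\frac1N\sum R_i^2.
$$

**Lemma 2.** *The upper time averages of $X$, $Y$ and $Z$ are at most $C$.*

*Proof.* Let $S_1=\sum d_{i-1}R_i$. By (2) and Young's inequality,

$$
\dot S_1\le\sum d_{i-1}R_i\,(2v_+R_{i-1}-v_-R_i+C)
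\le-\frac{v_-}{2}X+C\sum d_{i-1}(R_{i-1}^2+1).
$$

For $i\ge2$ we have $d_{i-1}R_{i-1}^2=d_{i-2}R_{i-1}$, so the last sum is at most $S_1+C$. Cauchy–Schwarz gives $S_1\le C\sqrt X$. Hence $\dot S_1\le-cX+C$. Since $S_1\ge0$, the average of $X$ is bounded.

Next, with the conventions $M_0=0$ and $v_0=v_1$,

$$
\dot R_i=R_i\,(v_{i-1}R_{i-1}-v_iR_i+M_i-M_{i-1}).
$$

Let $S_2=\sum w_iR_i$ with $w_i=2-i/N$. Use $2R_iR_{i-1}=R_i^2+R_{i-1}^2-(R_i-R_{i-1})^2$, shift the index, and drop a negative term at $i=n$. This gives

$$
\begin{aligned}
\dot S_2\le{}&-\frac12\sum w_iv_{i-1}(R_i-R_{i-1})^2
+\frac12\sum\Big[w_i(v_{i-1}-v_i)-\frac{v_i}{N}\Big]R_i^2\\
&+\sum w_iR_i(M_i-M_{i-1}).
\end{aligned}
$$

In the last sum, the terms with $i\ge2$ total at most $C(1+X)$. The term $i=1$ is at most $CR_1\le C\sqrt Y$. Therefore

$$
\dot S_2\le-c(Y+Z)+C(1+X).
$$

Averaging completes the proof. ∎

### B. An adapted metric

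Let $y_i$ be the variation of $d_i$, with $y_0=0$. Equations (2) and (3) give

$$
\dot y_i=v_iy_{i-1}-M_iy_i+\big[v'(E_i)d_{i-1}-d_i\,\partial_1M\big]e_i-d_i\,\partial_2M\,e_{i+1},
$$

$$
e_i=\sum_{j<i}y_j-\sum_j(1-j/N)y_j.
$$

Choose

$$
\ell=\lceil N^{1/5}\rceil,\qquad \varepsilon=c_0/\ell^2,\qquad
\pi_i=1+N^{1/3}d_i,\qquad \zeta_i=\sqrt{\pi_i}\;d_i^{\,\varepsilon-1}y_i,
$$

where $c_0\le1/2$ is fixed below. Note that $N^\varepsilon\le C$. The change from $y$ to $\zeta$ and its inverse are bounded along the solution, so they do not alter $\Lambda_k$.

With $a_i=v_iR_i^{1-\varepsilon}$, the linearized system is $\dot\zeta=(L_0+L_1+L_2)\zeta$, where

$$
(L_0\zeta)_i=a_i\zeta_{i-1}-\big[(1-\varepsilon)v_iR_i+\varepsilon\mu_0\big]\zeta_i,
$$

$$
(L_1\zeta)_i=a_i\Big(\sqrt{\pi_i/\pi_{i-1}}-1\Big)\zeta_{i-1}
+\Big[\frac{\dot\pi_i}{2\pi_i}+\varepsilon(\mu_0-M_i)\Big]\zeta_i,
$$

and $L_2$ collects the terms containing $e_i$ and $e_{i+1}$.

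The logarithmic growth rate of the volume of a $k$-plane is $\operatorname{tr}Q(L_0+L_1+L_2)$, where $Q$ is the orthogonal projector onto that plane [13]. We bound each trace uniformly in $Q$, using $|Q_{ij}|\le1$, $Q_{ii}\ge0$ and $\sum Q_{ii}=k$.

### C. Contraction of volumes

*The term $L_1$.* We have

$$
|\dot\pi_i|/\pi_i+\big|\sqrt{\pi_i/\pi_{i-1}}-1\big|\le CN^{1/3}(d_{i-1}+d_i).
$$

Also $a_i\le C(1+R_i)$, $\mu_0-M_i\le Cd_i$ and $d_iR_i=d_{i-1}$. Summing over the entries gives

$$
\operatorname{tr}QL_1\le CN^{1/3}(1+X). \tag{13}
$$

*The term $L_2$.* This matrix is a sum of a bounded number of matrices with entries $b_ic_j$, each either complete or restricted to $j<i$ or $j\le i$. The factors satisfy

$$
|b_i|\le C\sqrt{\pi_i}\,(1+R_i),\qquad |c_j|\le d_j^{1-\varepsilon}/\sqrt{\pi_j}.
$$

Consequently

$$
\|b\|_2^2\le CN(1+X+Z),\qquad
\|c\|_2^2\le N^{-1/3}\sum d_j^{1-2\varepsilon}\le CN^{-1/3}.
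$$

Repeated bisection splits a triangle into $O(\log N)$ families of rectangles. The rectangles in one family have disjoint rows and disjoint columns. On each rectangle the matrix has rank one. By Cauchy–Schwarz, each family has trace norm at most $\|b\|_2\|c\|_2$. Hence

$$
\operatorname{tr}QL_2\le CN^{1/3}\log N\,(1+X+Z)^{1/2}. \tag{14}
$$

*The term $L_0$.* Put $\varphi(R)=R^{1-\varepsilon}-(1-\varepsilon)R$. Completing squares gives

$$
\langle\zeta,L_0\zeta\rangle\le-H(\zeta)+\frac12\sum_{i<n}(a_{i+1}-a_i)\zeta_i^2,
$$

$$
H(\zeta)=\frac12\sum a_i(\zeta_i-\zeta_{i-1})^2+\sum\big[\varepsilon\mu_0-v_i\varphi(R_i)\big]\zeta_i^2.
$$

We have

$$
|a_{i+1}-a_i|\le Cd_i(1+R_{i+1})+C|R_{i+1}-R_i|^{1-\varepsilon}.
$$

By Hölder's inequality and $N^\varepsilon\le C$, the squares of these differences sum to at most $C(1+X+Y)$. Their contribution to the trace is thus at most $C\sqrt k\,(1+X+Y)^{1/2}$.

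It remains to bound $H$ from below. The function $\varphi$ satisfies $\varphi\le\varepsilon$ everywhere, and

$$
\varphi(R)\le\varepsilon\big(R+\sqrt R\,|\log R|\big)\qquad(R\le1).
$$

We can therefore choose $r_0\le1/2$, independent of $\varepsilon$, such that $v_+\varphi\le\varepsilon\mu_0/2$ on $[0,2r_0]$.

Cut $\{1,\dots,n\}$ greedily into intervals of at most $\ell$ sites, on each of which $R$ varies by at most $r_0$. The number $m$ of intervals satisfies

$$
m\le1+N/\ell+r_0^{-1}\sum|R_i-R_{i-1}|\le1+N^{4/5}+C\sqrt{NY}.
$$

There are two kinds of interval.

1. If some $R_i\le r_0$, then $R\le2r_0$ throughout. Every coefficient $\varepsilon\mu_0-v_i\varphi(R_i)$ is then at least $\varepsilon\mu_0/2$.

2. Otherwise $a_i\ge v_-r_0$ throughout. If $\zeta$ has zero mean on the interval, the discrete Poincaré inequality bounds the gradient part of $H$ there from below by $v_-r_0(2\ell^2)^{-1}\sum\zeta_i^2$. With $c_0=v_-r_0/(2v_+)$, this cancels the negative part $-v_i\varphi\ge-\varepsilon v_+$.

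Thus $H\ge\frac12\varepsilon\mu_0\|\zeta\|^2$ on a subspace of codimension at most $m$, and $H\ge-\varepsilon v_+\|\zeta\|^2$ everywhere. The min–max principle yields

$$
\operatorname{tr}QL_0\le-\tfrac12\varepsilon\mu_0k+C\varepsilon m+C\sqrt k\,(1+X+Y)^{1/2}. \tag{15}
$$

Add (13)–(15), average in time, and use Lemma 2. Since $\varepsilon$ is comparable to $N^{-2/5}$,

$$
\Lambda_k\le-cN^{-2/5}k+C\sqrt k+CN^{2/5}.
$$

Young's inequality absorbs $\sqrt k$ into the other two terms and gives (4).

The Lyapunov dimension is less than $k$ whenever $\Lambda_k<0$, so it is $O(N^{4/5})$. By Ruelle's inequality [14], the entropy is at most the sum of the positive exponents, which is $O(N^{2/5})$. ∎

## VI. CONCLUSIONS

The sinusoidally driven discrete drift model has strange attractors, and there is no amplitude threshold for chaos that is valid for all samples. Near the point of Sec. III C, chaos occurs at amplitudes of order $\omega^4$ as $\omega\to0$.

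Below the doping $\nu_c$, the absence of extensive chaos inferred in Ref. [4] holds for monotone profiles under every drive that keeps the fields in a fixed range. The largest possible Lyapunov dimension nevertheless grows with $N$. For $\nu_1<\nu<\nu_c$ it lies between constant multiples of $N^{1/2}$ and $N^{4/5}$.

These results have limits. Theorems 1 and 3 use a doping close to $\nu_c$ and a contact charge that is exponentially small in $N$. The attractors of Theorem 1 lie near a stationary state, so we have not verified the particular large-amplitude attractors simulated in Ref. [4]. Theorem 2 has no such restriction on the contact charge and covers every doping below $\nu_c$. The lower bound $N^{1/2}$ comes from unstable orbits. Whether attractors reach it, and what the optimal exponent is, remain open.

## APPENDIX: THE CHARACTERISTIC FUNCTION

We prove Lemma 1. Let $\Phi(E)=\lim_kq^{-k}[f^k(E)-F]$ be the Koenigs linearizing coordinate on $[F,f(x)]$. It is smooth in $E$ and $F$, and

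$$
\Phi(F)=0,\qquad \Phi'(F)=1,\qquad \Phi'>0,\qquad \Phi\circ f=q\Phi.
$$

For $j\le i<N$, it follows that

$$
\Phi(E_j)=q^{i-j}\Phi(E_i),\qquad
\prod_{l=j}^if'(E_l)=q^{i-j+1}\,\frac{\Phi'(E_i)}{\Phi'(E_{j-1})}.
$$

Let $\Pi_{ji}=\prod_{l=j}^ip_l/(s+p_l)$. These products are uniformly bounded for $\operatorname{Re}s\ge-C_0/N$. Solving (5) gives

$$
W_i=\sum_{j=2}^i\frac{J(g_j-g_1)}{v_j\prod_{l=j}^if'(E_l)}\,\Pi_{ji}
=\Psi_i\sum_{j=2}^ih_j\Pi_{ji},
$$

where

$$
\Psi_i=\frac{\Phi(E_i)}{q\Phi'(E_i)},\qquad
h_j=\frac{J\Phi'(E_{j-1})}{v_j}\big[\Gamma(E_j)-q^{j-1}\Gamma(E_1)\big],\qquad
\Gamma=\frac{g-g(F)}{\Phi}.
$$

The function $\Gamma$ is smooth, with $\Gamma(F)=g'(F)$. Hence $\Psi_i=O(\theta_i)$ and

$$
h_j=\frac{\nu\mu g'(F)}{p_j}+r_j,\qquad r_j=O\big(\theta_j+|g'(F)|q^j\big).
$$

The identity $\Pi_{j+1,i}-\Pi_{ji}=s\Pi_{ji}/p_j$ makes the main sum telescope:

$$
W_i=\Psi_i\Big[\nu\mu g'(F)\,\frac{1-\Pi_{2i}}{s}+\sum_{j=2}^ir_j\Pi_{ji}\Big]. \tag{A1}
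$$

It also shows that $(1-\Pi_{2i})/s=O(\min(N,|s|^{-1}))$. Since $\sum|\Psi_i|$ and $\sum|r_j|$ are bounded, the estimate for $\sum|W_i|$ follows.

Substituting (A1) into (5) with $i=N$ proves (7), with

$$
\beta=\nu\mu g'(F)\,v_N\Psi_{N-1},\qquad
G_N=J(g_N-g_1)+v_N\Psi_{N-1}\sum_{j=2}^{N-1}r_j\Pi_{j,N-1}.
$$

Equation (8) follows by expanding the logarithm and using $\sum|p_l-\mu|\le C$.

Now let $s$ and $(F-E_c,\,x-E_*)$ be $O(1/N)$. Differentiation in $F$ or $x$ gives

$$
\partial\theta_j=O\big((N-j+1)\theta_j\big),\qquad
\partial q^j=O(jq^j),\qquad
\partial\Pi_{ji}=O(N|s|).
$$

The derivatives of $r_j$ and $\Psi_j$ are therefore summable uniformly in $N$. Equation (A1) then gives the stated derivative bounds.

Take $F=E_c$ and $x_k=f^k(E_*)$. Dominated convergence gives $G_N\to G$, where

$$
G=J\,[g(E_*)-g(E_c)]+Jv(E_*)\sum_{k\ge1}\frac{g(x_k)-g(E_c)}{v(x_k)\prod_{l=1}^kf'(x_l)}.
$$

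Finally let $\nu\uparrow\nu_c$, so that $q\to0$. Concavity of $f$ gives $0\le x_k-E_c\le Cq^{k+1}$. Hence $f'(x_l)\ge q/2$ for $l\ge1$. Since $g'(E_c)=0$, the first term of $G$ is $O(q^2)$ and the $k$th summand is $O(q^2(2q)^k)$. Thus $G=O(q^2)$. ∎
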